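\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{comm}[thm]{Comment}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}

\title{Sharper rank bounds for design matrices with block entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A design matrix has at most $q$ non-zero entries in each row and at least $k$ in each of its $n$ columns, and any two columns are both non-zero in at most $t$ rows. Dvir, Garg, Oliveira and Solymosi bounded the rank of such matrices when the entries are complex blocks. We strengthen their theorem in two ways. First, we bound the corank of every block matrix that satisfies just the condition on pairs of columns. Together with a new construction, this determines the largest corank of a design matrix up to an absolute constant, under mild conditions on the parameters. Second, we show that for long rows their lower bound on the rank is not of the right order. We improve it by a factor that can be logarithmic in $n$, and the new bound is matched by Reed--Solomon designs in a wide range of parameters.

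The main tool is an analog of K\H{o}nig's theorem, in which the size of a cover is controlled by the rank of the given matrix. The logarithmic factor comes from applying it to tensor powers.
\end{abstract}

\section{Introduction}

Barak, Dvir, Wigderson and Yehudayoff \cite{BDWY} discovered that a complex matrix whose columns have large and nearly disjoint supports must have high rank, whatever its non-zero entries are. Dvir, Saraf and Wigderson \cite{DSW} improved their estimate. Dvir, Garg, Oliveira and Solymosi \cite{DGOS} improved it again and extended it to block entries. Their theorem is the strongest general bound over $\C$ that we know of, and its scalar case is the form used in recent applications \cite{DEPRS,KL}.

In this paper we ask which hypotheses of that theorem are needed, and for which parameters its conclusion can be improved. The results are described in the following subsections.

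\subsection{Design matrices with block entries}

All vector spaces are complex and finite dimensional. A \emph{block matrix} is an $m\times n$ array $A$ of linear maps $A_{ij}:V_j\to W_i$. Its rank and kernel are those of the map $\bigoplus_jV_j\to\bigoplus_iW_i$ that it defines. The set of block matrices with all $V_j=\C^c$ and all $W_i=\C^r$ is written $\M_{m,n}(r,c)$. We say that $A$ has \emph{overlap at most $t$} if, whenever $j\neq j'$, at most $t$ rows $i$ have $A_{ij}\ne0$ and $A_{ij'}\ne0$. Throughout, $n,q\ge2$ and $k,t\ge1$ are integers.

\begin{define}[\cite{DGOS}]
A list $A_1,\dots,A_k$ of $r\times c$ matrices is \emph{well-spread} if $\sum_i\dim A_i(V)\ge\frac{kr}{c}\dim V$ for all subspaces $V\subset\C^c$. A \emph{$(q,k,t)$-design matrix} is a matrix in $\M_{m,n}(r,c)$ with at most $q$ non-zero blocks in every row, a well-spread list of $k$ blocks in every column, and overlap at most $t$.
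\end{define}

Taking $V=\C^c$ shows that each block of a well-spread list has rank $r$.

\begin{thm}[{\cite[Theorem 1.4]{DGOS}}]\label{thm-old}
Every $(q,k,t)$-design matrix $A\in\M_{m,n}(r,c)$ satisfies
\[
\rank(A)\ge cn-\frac{cn}{1+X_0},\qquad X_0=\frac{kr}{ct(q-1)}.
\]
\end{thm}

Our first result assumes only the bound on the overlap. If $\pi$ is a linear map on an inner product space, we call the orthogonal projection onto $(\ker\pi)^\perp$ the \emph{projection of $\pi$}.

\begin{thm}[corank of a block matrix]\label{thm-local}
Let $A$ be a block matrix with overlap at most $t$. For each row $i$, let $q_i>1$ be a real upper bound on its number of non-zero blocks. Choose any inner products on the spaces $V_j$, and let $Q_{ij}$ be the projection of $A_{ij}$. Then
\[
\dim\ker A\le\sum_{j=1}^n\tr\big((I+T_j)^{-1}\big),\qquad\text{where}\quad T_j=\frac1t\sum_{i=1}^m\frac{Q_{ij}}{q_i-1}.
\]
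\end{thm}

\begin{cor}\label{cor-corank}
Every $(q,k,t)$-design matrix $A\in\M_{m,n}(r,c)$ satisfies
\begin{equation}\label{eq-X}
\rank(A)\ge cn-\frac{cn}{1+X},\qquad X=\frac{kr}{ct}\cdot\max\left\{\frac1{q-1},\ \frac{k}{t(n-1)}\right\}.
\end{equation}
This remains true if $q$ only bounds, for each column, the average number of non-zero blocks in the $k$ rows of its well-spread list.
\end{cor}

The second term of the maximum does not involve $q$. Whether the dependence on $q$ can be removed was asked in \cite{BDWY}, and \cite{DSW} bounded the corank by $6(nt/k)^3$ for scalar entries. Corollary~\ref{cor-corank} gives $(nt/k)^2$. For square blocks, the second term can also be obtained, with a loss of a factor $4$, by deleting the long rows and using Theorem~\ref{thm-old}. For $r<c$ the deletion can destroy well-spreadness.

The constant in the second term is best possible. For every prime power $p$, Fickus, Jasper, Mixon, Peterson and Watson \cite{FJMPW} construct a scalar matrix with $n=p^3+1$, $k=p^2$, $t=1$ and corank $p^2-p+1$, which is exactly $n/(1+k^2/(n-1))$.

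\subsection{Design matrices with long rows}

When $X$ is small, the bound \eqref{eq-X} has order $r\frac kt\max\{\frac nq,\frac kt\}$, and Theorem~\ref{thm-old} gives order at most $r\frac kt\cdot\frac nq$. Our main theorem shows that the rank is larger than this. For $k\ge4t$ put
\[
K=\frac kt,\qquad M=\max\left\{\frac nq,\ \frac kt,\ n^{1/(t+1)}\right\},\qquad\sigma=\left\lceil\frac{\log n}{\log M}\right\rceil.
\]

\begin{thm}[rank of design matrices]\label{thm-main}
Let $A\in\M_{m,n}(r,c)$ be a $(q,k,t)$-design matrix with $k\ge4t$. If $r=1$ or $K\ge\sigma$, then
\[
\rank(A)\ge\frac{r}{6400}\cdot\min\{n,\ KM\sigma\}.
\]
In the remaining case the same holds with $K$ in place of $\sigma$.
\end{thm}

The condition $K\ge\sigma$ holds whenever $k\ge t\log_2n$. For $r=1$ and $M=K$ the quantity $KM\sigma$ has order $K^2\log n/\log K$. This is the lower bound of D'yachkov and Rykov \cite{DR} on the size of the ground set of a cover-free family. For designs, Theorem~\ref{thm-main} proves it for the rank in place of the number of rows.

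\subsection{Optimality}

\begin{thm}[examples]\label{thm-examples}
Suppose that $\gamma=c/r$ is an integer that divides $k$, and that $\gamma\le k/t$. Then there are $(q,k,t)$-design matrices with $n$ columns of $r\times c$ blocks
\begin{enumerate}
\item with equality in Theorem~\ref{thm-old}, for infinitely many $n$, if $\gamma t$ divides $k$;
\item with corank at least $2^{-14}\,cn/(1+X)$, where $X$ is as in \eqref{eq-X}, for every $n\ge64k/t$;
\item with rank at most $18\,rK\sigma\max\{M,K\sigma\}$, for every $n$, if $k\ge4t$.
\end{enumerate}
\end{thm}

By item 1, Theorem~\ref{thm-old} cannot be improved in general by a better function $X_0$ of $q,k,t,r,c$ alone. By item 2, Corollary~\ref{cor-corank} gives the right order of the corank for all $q$ and all $n\ge64k/t$. By item 3, the bound $\Omega(rKM\sigma)$ is optimal whenever $M\ge K\sigma$ or $\sigma$ is bounded.

\begin{comm}
Two cases of the rank problem are not settled here. When $M<K\sigma$, the lower bound and the example differ by a factor of order $K\sigma/M\le\sigma$. When $r>1$ and $K<\sigma$, we gain only a factor $K$ where we expect $\sigma$.
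\end{comm}

\subsection{Covers}

The link between Theorems~\ref{thm-local} and~\ref{thm-main} is the following statement. For scalar entries and $t=1$ it says that $2\rank(A)$ rows and columns suffice to cover all the non-zero entries.

\begin{thm}[covering theorem]\label{thm-cover}
If the block matrix $A$ has overlap at most $t$, then there are subspaces $U_j\subset V_j$ with
\[
\sum_j\dim(V_j/U_j)+\frac1t\sum_i\dim\Big(\sum_jA_{ij}(U_j)\Big)\le2\rank(A).
\]
\end{thm}

To prove Theorems~\ref{thm-local} and~\ref{thm-cover} we normalize a subspace of the kernel, where \cite{DGOS} scales the matrix. Putting a configuration in isotropic position and summing the correlations forced by its dependencies is an idea from \cite{DSWLCC,DH}. It is used for collinear points by de Borbon and Panov \cite{dBP} and, together with a contraction step, by Kroeker and Lund \cite{KL}. We carry it out for arbitrary block rows and along a Harder--Narasimhan type filtration. The use of tensor powers to gain a logarithm is inspired by Alon's bound for perturbed identity matrices \cite{Alon}. That bound needs information on the sizes of the entries, which we do not have.

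\subsection{Pairwise incidences of lines}

The bound for intersecting lines in \cite[Theorem 1.7]{DGOS} assumes that each line meets $k$ others, with at most $k/2$ of them at any one point. Since well-spreadness is no longer needed, we can treat all arrangements.

\begin{thm}\label{thm-lines}
Let $L_1,\dots,L_n\subset\C^d$ be distinct lines whose affine span has dimension $D$. Let $k_j$ be the number of other lines that meet $L_j$, and let $p_j$ be the largest number of them through one point of $L_j$. Put $b_j=\min\{k_j-p_j,k_j/2\}$ and $a_j=k_j-b_j$. Then
\[
D+1\le\sum_{j=1}^n\left(\frac1{1+a_j}+\frac1{1+b_j}\right).
\]
\end{thm}

Under the assumption of \cite{DGOS} we have $a_j\ge b_j\ge k/2$, and their bound $4n/(k+2)$ follows. Equality holds when the lines are the edges of any graph drawn on affinely independent points, since the edge $uv$ then contributes $1/\deg u+1/\deg v$.

\subsection{Organization}

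Section~\ref{sec-scaling} contains the facts about scaling that we need. Theorem~\ref{thm-local}, Corollary~\ref{cor-corank} and Theorem~\ref{thm-cover} are proved in Section~\ref{sec-corank}, and Theorem~\ref{thm-main} in Section~\ref{sec-long}. The examples are in Section~\ref{sec-examples} and the application to lines is in Section~\ref{sec-lines}.

\section{Scaling a family of linear maps}\label{sec-scaling}

We write $\|Z\|_2^2=\tr(ZZ^*)$, $x_+=\max\{x,0\}$, and $P_U$ for the orthogonal projection onto a subspace $U$. If $P$ is the projection of $\pi$, then $PP_U$ is a contraction of rank $\dim\pi(U)$. Therefore
\begin{equation}\label{eq-trace}
\tr(PP_U)=\|PP_U\|_2^2\le\dim\pi(U).
\end{equation}

\begin{define}[expanding family]
A finite family of linear maps $\pi_j$ on a space $E$ is \emph{$\lambda$-expanding} if $\sum_j\dim\pi_j(E')\ge\lambda\dim E'$ for every subspace $E'\subset E$. A subspace for which equality holds is \emph{tight}.
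\end{define}

The next lemma is known. For maps of rank one it is due to Barthe \cite{Barthe}, and in general it belongs to the theory of \cite{BCCT}. We include a proof, whose first half is the compactness argument of \cite{BCCT} and whose second half is one step of Sinkhorn's iteration.

\begin{lem}\label{lem-scaling}
Let $\lambda>0$, and let $(\pi_j)$ be a $\lambda$-expanding family on $E\ne0$ for which $E$ is tight. For every $\eps>0$ there is an inner product on $E$ in which the projections $P_j$ of the $\pi_j$ satisfy $\|\sum_jP_j-\lambda I\|_2\le\eps$.
\end{lem}

\begin{proof}
Take $E=\C^D$, discard the zero maps, and represent $\pi_j$ by a $d_j\times D$ matrix $B_j$ of rank $d_j$. Then $\sum_jd_j=\lambda D$. For invertible $G$ let
\[
f(G)=\sum_j\log\det(B_jGG^*B_j^*)-\lambda\log\det(GG^*).
\]
We first show that $f$ is bounded below. Call a tuple of sets $J_j\subset[D]$ with $|J_j|=d_j$ \emph{good} if $\sum_j|J_j\cap[l]|\ge\lambda l$ for all $l\le D$. For a unitary matrix $u$, let $\varphi(u)$ be the maximum of $\prod_j|\det(B_ju)_{J_j}|^2$ over good tuples, where the subscript selects columns. Choosing a column basis of each $B_ju$ greedily from the left gives a good tuple, by the expansion condition for the span of the first $l$ columns of $u$. So $\varphi$ is positive and continuous on the unitary group, and it has a positive minimum.

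Write $GG^*=u\,\mathrm{diag}(\xi_1,\dots,\xi_D)\,u^*$ with $\xi_1\ge\dots\ge\xi_D>0$. The Cauchy--Binet formula gives
\[
\det(B_jGG^*B_j^*)\ge|\det(B_ju)_{J_j}|^2\prod_{l\in J_j}\xi_l.
\]
For a good tuple, summation by parts gives $\sum_j\sum_{l\in J_j}\log\xi_l\ge\lambda\sum_l\log\xi_l$. Hence $f(G)\ge\log\min\varphi$.

Now choose $G$ with $f(G)\le\inf f+\eta$, and declare its columns orthonormal. Write $B_jG=C_jO_j$ with $C_j$ invertible and $O_jO_j^*=I$. In the new basis $P_j=O_j^*O_j$. The matrix $T=\sum_jP_j$ has trace $\lambda D$, and it is invertible because the $\pi_j$ have no common kernel. Put $Z=\lambda T^{-1}$. Since $\log\det Y\le\tr(Y-I)$ for positive definite $Y$,
\begin{align*}
-\eta\le f(GZ^{1/2})-f(G)&=\sum_j\log\det(O_jZO_j^*)-\lambda\log\det Z\\
&\le\tr(TZ)-\lambda D-\lambda\log\det Z=\lambda\log\det(T/\lambda).
\end{align*}
The eigenvalues $\tau_l$ of $T/\lambda$ therefore satisfy $\sum_l(\tau_l-1-\log\tau_l)\le\eta/\lambda$. They all tend to $1$ as $\eta\to0$.
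\end{proof}

The following claim measures the correlation forced by one block row. The estimate for the diagonal blocks in its proof is that of \cite[Claim 3.6]{DGOS}.

\begin{claim}\label{cla-row}
Let $L$ be an inner product space, let $q'>1$, and let $\pi_j:L\to U_j$ be at most $q'$ surjective maps, with projections $P_j$. If the maps $C_j:U_j\to W$ satisfy $\sum_jC_j\pi_j=0$, then
\[
\dim\sum_jC_j(U_j)\le\Big(1-\frac1{q'}\Big)\sum_{j\ne j'}\tr(P_jP_{j'}).
\]
\end{claim}

\begin{proof}
Give $U_j$ the inner product in which $\pi_j\pi_j^*=I$, so that $P_j=\pi_j^*\pi_j$. Let $\pi:L\to\bigoplus_jU_j$ have components $\pi_j$. The matrix $Z=\pi\pi^*-I$ has zero diagonal blocks, and $\|Z\|_2^2=\sum_{j\ne j'}\tr(P_jP_{j'})$.

Let $Q$ be the projection of the map $(u_j)\mapsto\sum_jC_ju_j$. Its rank $h$ is the dimension that we want to bound. We have $Q\pi=0$, and so $\tr(QZ)=-h$. Write $Q=O^*O$, where $O=(O_j)$ and $\sum_jO_jO_j^*=I_h$. The diagonal blocks of $Q$ satisfy
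\[
\sum_j\|O_j^*O_j\|_2^2=\sum_j\|O_jO_j^*\|_2^2\ge\|I_h\|_2^2/q'=h/q'.
\]
The remaining blocks of $Q$ thus have total squared norm at most $h(1-1/q')$. Only these blocks contribute to $\tr(QZ)$, so Cauchy--Schwarz gives $h^2\le h(1-1/q')\|Z\|_2^2$.
\end{proof}

\section{Corank of matrices with block entries}\label{sec-corank}

In this section $A$, $t$ and the $q_i$ are as in Theorem~\ref{thm-local}. For a tuple $U=(U_j)$ of subspaces $U_j\subset V_j$ put
\[
d(U)=\sum_j\dim U_j,\qquad\nu(U)=\sum_i\frac{q_i}{t(q_i-1)}\dim\Big(\sum_jA_{ij}(U_j)\Big).
\]
These play the roles of the size of a set of columns and the size of its neighborhood. Let $N=\sum_j\dim V_j$.

\subsection{A Hall-type condition}

\begin{lem}\label{lem-hall}
Let $y\ge0$. If $\nu(U)\ge y\,d(U)$ for all $U$, then $\dim\ker A\le N/(1+y)$.
\end{lem}

\begin{proof}
Assume that $\ker A\ne0$, and let $\pi_j:\ker A\to V_j$ be the coordinate maps. Choose a non-zero subspace $L\subset\ker A$ that minimizes $\lambda=\sum_j\dim\pi_j(L)/\dim L$. Then $0<\lambda\le N/\dim\ker A$. The $\pi_j$ are $\lambda$-expanding on $L$, and $L$ is tight. Put $U_j=\pi_j(L)$, so that $d(U)=\lambda\dim L$.

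Give $L$ the inner product of Lemma~\ref{lem-scaling}, and apply Claim~\ref{cla-row} to the non-zero blocks of each row. The numbers $\tr(P_jP_{j'})$ are non-negative, and each pair $j\ne j'$ occurs in at most $t$ rows. Hence
\[
\nu(U)\le\sum_{j\ne j'}\tr(P_jP_{j'})=\Big\|\sum_jP_j\Big\|_2^2-d(U).
\]
As $\eps\to0$ the right side tends to $\lambda^2\dim L-d(U)=(\lambda-1)d(U)$. So $1+y\le\lambda$.
\end{proof}

For a general matrix we measure the failure of this condition by the \emph{deficiency}
\[
\Delta_A(x)=\max_U\big(x\,d(U)-\nu(U)\big),\qquad x\ge0.
\]
It is non-negative, since $U=0$ is allowed. We will use the identity
\begin{equation}\label{eq-integral}
\int_0^\infty\frac{2(x-y)_+}{(1+x)^3}\,dx=\frac1{1+y}\qquad(y\ge0).
\end{equation}

\begin{lem}\label{lem-deficiency}
$\displaystyle\dim\ker A\le\int_0^\infty\frac{2\Delta_A(x)}{(1+x)^3}\,dx$.
\end{lem}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Choose $U\ne0$ that minimizes $y=\nu(U)/d(U)$. Let $A'$ be the restriction of $A$ to the spaces $U_j$, and let $A''$ be the matrix of induced maps $V_j/U_j\to W_i/\sum_lA_{il}(U_l)$. Zero blocks stay zero, so we may use the same $t$ and $q_i$ for both. Lemma~\ref{lem-hall} applies to $A'$ and gives
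\[
\dim\ker A\le\dim\ker A'+\dim\ker A''\le\frac{d(U)}{1+y}+\dim\ker A''.
\]
A tuple of subspaces for $A''$ has the form $U'/U$ with $U'\supset U$. Its values of $d$ and $\nu$ are $d(U')-d(U)$ and $\nu(U')-\nu(U)$. Thus $\Delta_A(x)\ge(x-y)d(U)+\Delta_{A''}(x)$ for all $x$, and the choice of $U$ shows that $\Delta_{A''}(x)=0$ for $x\le y$. Together these give
\[
\Delta_A(x)\ge(x-y)_+\,d(U)+\Delta_{A''}(x).
\]
Integrate, using \eqref{eq-integral} and the induction hypothesis for $A''$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm-local}, Corollary~\ref{cor-corank} and Theorem~\ref{thm-cover}}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
Row $i$ has at most $q_i$ non-zero blocks, so $q_i\dim\sum_jA_{ij}(U_j)\ge\sum_j\dim A_{ij}(U_j)$. With \eqref{eq-trace} this gives
\begin{equation}\label{eq-split}
\nu(U)\ge\sum_{i,j}\frac{\dim A_{ij}(U_j)}{t(q_i-1)}\ge\sum_j\tr(T_jP_{U_j}).
\end{equation}
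Hence $x\,d(U)-\nu(U)\le\sum_j\tr\big((xI-T_j)P_{U_j}\big)\le\sum_\tau(x-\tau)_+$, where $\tau$ runs over the eigenvalues of all the $T_j$. Lemma~\ref{lem-deficiency} and \eqref{eq-integral} give $\dim\ker A\le\sum_\tau1/(1+\tau)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-corank}]
Delete the zero rows. Let $n_i$ be the number of non-zero blocks in row $i$, and take $q_i=n_i+\eps$. Fix a column $j$, and let $S_j$ be the set of rows of its well-spread list. Every other column is non-zero in at most $t$ of these rows. Therefore
\[
\sum_{i\in S_j}(n_i-1)\le\min\{k(q-1),\,t(n-1)\}=\frac{k^2r}{ctX}.
\]
The blocks of the list are $\lambda$-expanding with $\lambda=kr/c$, and $\C^c$ is tight. Give $V_j$ the inner product of Lemma~\ref{lem-scaling}, with $\eps<\lambda$. Let $v_1,\dots,v_c$ be an orthonormal eigenbasis of $T_j$, with eigenvalues $\tau_l$, and put $p_{il}=\langle v_l,Q_{ij}v_l\rangle$. By Cauchy--Schwarz,
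\[
(\lambda-\eps)^2\le\Big(\sum_{i\in S_j}p_{il}\Big)^2\le\tau_l\cdot t\sum_{i\in S_j}(q_i-1)p_{il}.
\]
Since $\sum_lp_{il}=r$ for $i\in S_j$, we obtain
\[
\sum_l\frac1{\tau_l}\le\frac{t\,r}{(\lambda-\eps)^2}\sum_{i\in S_j}(q_i-1)\le\frac cX+o(1)\qquad(\eps\to0).
\]
The function $z\mapsto z/(1+z)$ is concave and increasing, and it maps $1/\tau$ to $1/(1+\tau)$. So $\tr\big((I+T_j)^{-1}\big)\le c/(1+X)+o(1)$. Now sum over $j$ and use Theorem~\ref{thm-local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cover}]
Choose any admissible $q_i$ and let $\delta=\Delta_A(1)$. The definition of $\Delta_A$ gives $\Delta_A(x)\le\delta x$ for $x\le1$, and $\Delta_A(x)\le\delta+N(x-1)$ for $x\ge1$. In other words, $\Delta_A(x)\le\delta x+(N-\delta)(x-1)_+$. By Lemma~\ref{lem-deficiency} and \eqref{eq-integral},
\[
N-\rank(A)\le\delta+(N-\delta)/2.
\]
A tuple $U$ that attains $\delta$ thus has $N-d(U)+\nu(U)\le2\rank(A)$. The weights in $\nu$ exceed $1/t$, so this proves the theorem.
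\end{proof}

\section{Rank of design matrices with long rows}\label{sec-long}

We will show that a design matrix of small rank has a small set of rows containing many of its non-zero blocks. Theorem~\ref{thm-cover} gives such a set of size $O(t\rank(A)/r)$. The aim is to make it smaller by a factor of order $\sigma$. Theorem~\ref{thm-main} then follows by counting.

\subsection{Subspaces of small weight in a tensor power}

\begin{define}[weight]
Let $(\pi_i)$ be a family of linear maps on $E$. For $b\ge1$, let $\pi_i^{[b]}$ be the quotient map from $E^{\otimes b}$ to $E^{\otimes b}/(\ker\pi_i)^{\otimes b}$. The \emph{weight} of a subspace $Y\subset E^{\otimes b}$ is $\wt(Y)=\sum_i\dim\pi_i^{[b]}(Y)$.
\end{define}

If the $\pi_i$ are the coordinate functions, then a basis tensor is a word of length $b$, and its weight is its number of distinct letters. There are few words with few distinct letters, and the next lemma extends this fact to all expanding families. Its proof uses two standard theorems.
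\begin{itemize}
\item The Golden--Thompson inequality \cite{Golden,Thompson}: $\tr e^{Z+Z'}\le\tr(e^Ze^{Z'})$ for Hermitian matrices $Z,Z'$.
\item Edmonds' theorem \cite{Edmonds}: a finite family of vectors in a space contains $g$ disjoint bases if, for every $l$, every subspace of codimension $l$ omits at least $gl$ of the vectors.
\end{itemize}

\begin{lem}\label{lem-weight}
Let $g\ge1$ be an integer and let $a,\rho\ge1$. Let $(\pi_i)$ be a $g$-expanding family of maps of rank at most $r$ on a space $E$ of dimension $D\le\rho r$. Suppose that $Y\subset E^{\otimes b}$ satisfies $\wt(Y)\le ag\dim Y$. Then
\begin{enumerate}
\item $\dim Y\le\rho^a(e\,a\,r)^b$.
\item If $r=1$ and $Y$ consists of symmetric tensors, then $\dim Y\le\big(e^2(1+\rho/a)\big)^a(3/2)^b$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that $Y\ne0$. For the first item we begin by making $E$ tight. The function $E'\mapsto\sum_i\dim\pi_i(E')-g\dim E'$ is submodular, non-negative and integer valued. In particular the sum $E_1$ of all tight subspaces is tight. If $E_1\ne E$, then for some $i$ there is a vector $w\in\pi_i(E)\setminus\pi_i(E_1)$. Compose $\pi_i$ with the quotient by $w$. The function does not change on tight subspaces and drops by at most one elsewhere, so the family is still $g$-expanding. The weight of $Y$ does not increase. After finitely many such steps $E$ is tight.

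Use Lemma~\ref{lem-scaling} to identify $E$ isometrically with $\C^D$, and let $P_i$ be the projection of $\pi_i$. For $l\ge0$ define the operators
\[
Q_i^{(l)}=I-(I-P_i)^{\otimes l},\qquad N_l=\frac1g\sum_iQ_i^{(l)}
\]
on $(\C^D)^{\otimes l}$. Since $Q_i^{(b)}$ is the projection of $\pi_i^{[b]}$, inequality \eqref{eq-trace} gives
\begin{equation}\label{eq-energy}
\tr(N_bP_Y)\le a\dim Y.
\end{equation}
Let $\eps\to0$ along a sequence on which $P_Y$ and all the $P_i$ converge. The limits are projections of the same ranks and still satisfy \eqref{eq-energy}. So we may assume that $\sum_iP_i=gI$.

We have $Q_i^{(l+1)}=Q_i^{(l)}\otimes I+I\otimes P_i-Q_i^{(l)}\otimes P_i$. Summing over $i$,
\[
N_{l+1}=N_l\otimes I+(I-\Omega),\qquad\Omega=\frac1g\sum_iQ_i^{(l)}\otimes P_i,\qquad0\preceq\Omega\preceq I.
\]
Let $\beta\ge\log\rho$. By convexity $e^{-\beta(1-y)}\le e^{-\beta}+y$ for $y\in[0,1]$. The Golden--Thompson inequality therefore gives
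\begin{align*}
\tr e^{-\beta N_{l+1}}&\le\tr\big((e^{-\beta N_l}\otimes I)(e^{-\beta}I+\Omega)\big)\\
&\le r\tr\big(e^{-\beta N_l}(I+N_l)\big)\ \le\ ar\tr e^{-(\beta-1/a)N_l}.
\end{align*}
The second step uses $De^{-\beta}\le r$ and $\tr P_i\le r$. The third uses $1+y\le ae^{y/a}$ for $y\ge0$. Put $\beta_l=\log\rho+l/a$. As $N_0$ is the zero operator on $\C$, induction gives $\tr e^{-\beta_bN_b}\le(ar)^b$. On the other hand, Jensen's inequality and \eqref{eq-energy} give
\[
\tr e^{-\beta_bN_b}\ge\tr(e^{-\beta_bN_b}P_Y)\ge e^{-\beta_ba}\dim Y=\rho^{-a}e^{-b}\dim Y.
\]
This proves the first item.

In the second item the $\pi_i$ may be regarded as vectors in $E^*$, and they satisfy the hypothesis of Edmonds' theorem. One of the $g$ disjoint bases, say $(\pi_i)_{i\in J}$, has $\sum_{i\in J}\dim\pi_i^{[b]}(Y)\le a\dim Y$. The functionals $\pi_{i_1}\otimes\dots\otimes\pi_{i_b}$ with indices in $J$ span $Y^*$. On $Y$ they do not depend on the order of the factors, so we view them as monomials of degree $b$ in $D$ variables.

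Choose monomials that form a basis of $Y^*$. Those that involve $\pi_i$ factor through $\pi_i^{[b]}$, so there are at most $\dim\pi_i^{[b]}(Y)$ of them. Let $|\mu|$ denote the number of distinct variables in a monomial $\mu$. Its average over the chosen monomials is then at most $a$. With $z=a/(a+\rho)$, Jensen's inequality gives
\[
z^a\dim Y\le\sum_{\deg\mu=b}z^{|\mu|}\le(3/2)^b\sum_\mu z^{|\mu|}(2/3)^{\deg\mu}=(3/2)^b(1+2z)^D\le(3/2)^be^{2a}.\qedhere
\]
\end{proof}

Subspaces of small weight will be supplied by the covering theorem, in the following form.

\begin{claim}[pruning]\label{cla-prune}
Let $\psi_j:V_j\to F$ and $\theta_i:F\to W_i$ be linear maps such that $(\theta_i\psi_j)$ has overlap at most $t$. Let $h=\dim\sum_j\psi_j(V_j)$. There are subspaces $U_j\subset V_j$, of total codimension at most $4h$, such that $Y=\sum_j\psi_j(U_j)$ satisfies $\sum_i\dim\theta_i(Y)\le4t\dim Y$.
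\end{claim}

\begin{proof}
We use induction on $h$. The matrix has rank at most $h$, so Theorem~\ref{thm-cover} gives subspaces of total codimension at most $2h$ with $\sum_i\dim\theta_i(Y)\le2th$. If $\dim Y\ge h/2$ we are done. Otherwise apply the induction hypothesis to these subspaces. The additional codimension is at most $4\dim Y<2h$.
\end{proof}

\subsection{Finding a small set of rows}

\begin{claim}[square blocks]\label{cla-square}
Suppose that every column of a block matrix $A$ contains $k$ blocks of rank at least $u\ge1$. Then there is $A'\in\M_{m,n}(u,u)$, with $\rank(A')\le\rank(A)$, in which these blocks are invertible and the zero blocks of $A$ are still zero. If $A$ has overlap at most $t$, then $\rank(A)\ge\frac u2\min\{n,(k/t)^2\}$.
\end{claim}

\begin{proof}
Compose the blocks with generic linear maps $\C^u\to V_j$ and $W_i\to\C^u$. A list of invertible blocks is well-spread, so Corollary~\ref{cor-corank} with $q=n$ gives $\rank(A')\ge un(k/t)^2/(n-1+(k/t)^2)$.
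\end{proof}

For the rest of the section $A$ is as in Theorem~\ref{thm-main}. By Claim~\ref{cla-square} we may assume that $c=r$, and that each column $j$ has invertible blocks in a set $S_j$ of $k$ rows. Put $\rho=\rank(A)/r\ge1$. Note that $4\le K\le M$, that $\sigma\le t+1$, and that $M^{\sigma-1}<n$. Call a set $H$ of rows \emph{heavy} if $|S_j\cap H|\ge k/2$ for at least $n/2$ columns $j$.

\begin{claim}\label{cla-count}
Every heavy set $H$ has $|H|\ge\frac k8\min\{n,M\}$.
\end{claim}

\begin{proof}
Consider the sets $S_j\cap H$ of size at least $k/2$. Any two have at most $t$ common elements. We treat the three terms in the definition of $M$ in turn.

Counting non-zero blocks gives $q|H|\ge nk/4$. Next, let $u=\lceil\min\{n,K\}/2\rceil$, so that $(u-1)t\le k/2$. The union of $u$ of the sets has at least $uk/2-\binom u2t\ge uk/4$ elements, and so $|H|\ge k\min\{n,K\}/8$. Finally, $k/2\ge t+1$ and no two of the sets share a subset of size $t+1$. Hence
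\[
\frac n2\left(\frac{k/2}{t+1}\right)^{t+1}\le\binom{|H|}{t+1}\le\left(\frac{e|H|}{t+1}\right)^{t+1},
\]
which gives $|H|\ge kn^{1/(t+1)}/(2\sqrt2\,e)\ge kn^{1/(t+1)}/8$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem-heavy}
Let $s\ge1$ be an integer with $100s\le\sigma$. If $r>1$, assume also that $100s\le K$. If $\rho\le sKM$, then there is a heavy set of size at most $4t\rho/s$.
\end{lem}

\begin{proof}
Let $E$ be the image of $A$. Write $A_{ij}=\pi_i\phi_j$, where $\phi_j:\C^r\to E$ is the $j$th column and $\pi_i:E\to\C^r$ is the $i$th coordinate map. Let $g=\lceil t/s\rceil$. Since $s\le t$, we have $g\le2t/s$. Choose a subspace $E_0\subset E$ that maximizes $g\dim E_0-\sum_i\dim\pi_i(E_0)$, and put
\[
H=\{i:\dim\pi_i(E_0)>r/2\}.
\]
The maximum is non-negative, so $\sum_i\dim\pi_i(E_0)\le g\rho r$. Thus $|H|\le2g\rho\le4t\rho/s$. We will show that $H$ is heavy.

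\medskip\noindent\emph{Step 1: passing to the quotient.}
Let $\bar E=E/E_0$, with induced maps $\bar\phi_j:\C^r\to\bar E$ and $\bar\pi_i:\bar E\to\C^r/\pi_i(E_0)$. By the choice of $E_0$, the family $(\bar\pi_i)$ is $g$-expanding. All weights below refer to this family. The block $\bar A_{ij}=\bar\pi_i\bar\phi_j$ vanishes whenever $A_{ij}$ does, and it has rank at least $r/2$ for $i\in S_j\setminus H$. Put
\[
B=M^{12s},\qquad\Lambda=K^2/8\ge2,\qquad\Gamma=\Lambda^{2/3}\ge3/2.
\]
We claim that every subspace $Y\subset\bar E^{\otimes b}$ with $\wt(Y)\le4t\dim Y$, consisting of symmetric tensors if $r=1$, satisfies
\begin{equation}\label{eq-small}
\dim Y\le B\,(\Gamma r)^b.
\end{equation}
Indeed, Lemma~\ref{lem-weight} applies with $a=4s$. If $r=1$, use its second item and the inequalities $e^2(1+\rho/a)\le e^2(1+M^2/4)\le M^3$. If $r>1$, use its first item, noting that $\rho\le M^3$ and $ea\le K/4\le\Gamma$.

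\medskip\noindent\emph{Step 2: pruning the tensor powers.}
For $b=0,1,2,\dots$ we construct subspaces $U_j^b\subset(\C^r)^{\otimes b}$ such that $Y_b=\sum_j\bar\phi_j^{\otimes b}(U_j^b)$ satisfies \eqref{eq-small}. Start with $U_j^0=\C$, so that $Y_0=\C$. For $b\ge1$, apply Claim~\ref{cla-prune} with
\[
V_j=U_j^{b-1}\otimes\C^r,\qquad\psi_j=\bar\phi_j^{\otimes b},\qquad\theta_i=\bar\pi_i^{[b]}.
\]
If $\bar A_{ij}=0$, then $\psi_j$ maps into $(\ker\bar\pi_i)^{\otimes b}$, so the overlap is at most $t$. The claim gives subspaces $U_j^b$ with $\wt(Y_b)\le4t\dim Y_b$. If $r=1$, then $Y_b$ is spanned by tensor powers of vectors. So \eqref{eq-small} holds for $Y_b$.

The spaces $\psi_j(V_j)$ all lie in $Y_{b-1}\otimes\bar E$, so in this application $h\le\rho B\Gamma^{b-1}r^b$. The relative codimensions $\delta_j^b=1-r^{-b}\dim U_j^b$ therefore satisfy
\begin{equation}\label{eq-loss}
\sum_j\delta_j^b\le4\rho B\sum_{l=0}^{b-1}\Gamma^l\le8\rho B\Gamma^b.
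\end{equation}

\medskip\noindent\emph{Step 3: choosing the power.}
Let $b$ be the least integer with $\Lambda^b>(4B)^3$. Then $\Lambda^b\le8B^3M^2$. Since $\rho\le sM^2\le M^{3s}$ and $2^{12}\le M^6$,
\begin{equation}\label{eq-n}
64\rho B\Lambda^{2b}\le2^{12}\rho B^7M^4\le M^{97s}\le M^{\sigma-1}<n.
\end{equation}
By \eqref{eq-loss} and \eqref{eq-n}, the number of columns with $\delta_j^b>2^{-b-1}$ is at most $16\rho B(2\Gamma)^b\le16\rho B\Lambda^{2b}<n/4$.

Suppose that $H$ is not heavy. Then there is a set $J$ of at least $n/4$ columns with both $|S_j\setminus H|>k/2$ and $\delta_j^b\le2^{-b-1}$. By \eqref{eq-n}, $|J|\ge\Lambda^{2b}\ge(2\Lambda)^b=(K/2)^{2b}$. Form the block matrix with columns $j\in J$, rows $(i_1,\dots,i_b)\in[m]^b$, and blocks
\[
(\bar A_{i_1j}\otimes\dots\otimes\bar A_{i_bj})\big|_{U_j^b}.
\]
It factors through $Y_b$, and its overlap is at most $t^b$. The rows in $(S_j\setminus H)^b$ give column $j$ at least $(k/2)^b$ blocks of rank at least $(2^{-b}-\delta_j^b)r^b\ge2^{-b-1}r^b$. By Claim~\ref{cla-square},
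\[
\dim Y_b\ge2^{-b-2}r^b(K/2)^{2b}=\tfrac14(\Lambda r)^b.
\]
Comparing with \eqref{eq-small} gives $\Lambda^{b/3}\le4B$, which contradicts the choice of $b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Let $\sigma'=\sigma$ if $r=1$, and $\sigma'=\min\{\sigma,K\}$ otherwise. We must show that $\rho\ge\min\{n,KM\sigma'\}/6400$.

Suppose first that $\sigma'\ge100$, and let $s=\lfloor\sigma'/100\rfloor\ge\sigma'/200$. In this case $M<n$. Either $\rho>sKM$, or Lemma~\ref{lem-heavy} and Claim~\ref{cla-count} give $4t\rho/s\ge kM/8$. In both cases $\rho\ge sKM/32\ge KM\sigma'/6400$.

Now suppose that $\sigma'<100$. We may assume that $\rho\le n/8$. Take the subspaces $U_j$ of Theorem~\ref{thm-cover}. At most $4\rho\le n/2$ of them have dimension less than $r/2$. For every other column, $S_j$ is contained in
\[
H=\Big\{i:\dim\sum_lA_{il}(U_l)\ge r/2\Big\}.
\]
So $H$ is heavy, and $|H|\le4t\rho$. Claim~\ref{cla-count} gives $\rho\ge K\min\{n,M\}/32\ge\min\{n,KM\sigma'\}/3200$. \qed

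\section{Design matrices of low rank}\label{sec-examples}

In this section we prove Theorem~\ref{thm-examples}. Put $K=k/t$. Write $\C^c=(\C^r)^\gamma$, and let $\Pi_1,\dots,\Pi_\gamma:\C^c\to\C^r$ be the coordinate maps. Since $\sum_l\dim\Pi_l(V)\ge\dim V$, a list made of $k/\gamma$ non-zero multiples of each $\Pi_l$ is well-spread.

\subsection{Equality in Theorem~\ref{thm-old}}

We use the coboundary matrix of a simplex. Its reduction modulo $2$ was used by Wang and Zhang \cite{WZ} to construct locally repairable codes.

Let $\kappa=K/\gamma$ and $v=\kappa+q-1$. Let $C$ be the matrix of exterior multiplication by $e_1+\dots+e_v$, from $\bigwedge^{q-1}\C^v$ to $\bigwedge^q\C^v$. It has $n_0=\binom v{q-1}$ columns, $q$ non-zero entries per row, $\kappa$ per column, and overlap at most $1$. Its kernel consists of the multiples of $e_1+\dots+e_v$ and has dimension $\binom{v-1}{q-2}=n_0(q-1)/v$.

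Index the block columns by $[n_0]^\gamma$. On each axis-parallel line in direction $l$, place a copy of $C\otimes\Pi_l$. Then repeat every row $t$ times. Two columns lie on at most one common line, so this is a $(q,k,t)$-design matrix. The copies of $C$ act on disjoint sets of scalar columns. Hence the corank is $cn(q-1)/v=cn/(1+X_0)$. Direct sums give infinitely many values of $n$. This proves item 1.

\subsection{Large corank for all $n$}

The next example puts phases on part of the incidence matrix of an affine plane. Phased affine planes appear as equiangular tight frames in \cite{FJMPW}.

Choose powers of two $\gamma'$ and $\kappa$ with $\gamma\le\gamma'<2\gamma$ and $8K/\gamma\le\kappa<16K/\gamma$. Let $F$ be the field of size $\gamma'\kappa<32K$, and let $\chi$ be a non-trivial additive character of $F$. Let $G$ be an additive subgroup of size $\kappa$, and let $G_1,\dots,G_\gamma$ be distinct cosets of $G$. The group $G^\perp=\{z:\chi(z\alpha)=1\text{ for all }\alpha\in G\}$ has size $\gamma'$. Put
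\[
u=\big\lfloor\min\{q,\ \kappa/4,\ n/|F|\}\big\rfloor\ge2,
\]
and let $S\subset F$ be a set of size $u$, to be chosen below.

For $l\le\gamma$, let $C_l$ be the matrix with rows $(\alpha,\beta)\in G_l\times F$ and columns $(x,y)\in S\times F$, whose entry is $\chi(\beta x)$ if $y=\alpha x+\beta$, and $0$ otherwise. It has $u$ non-zero entries per row and $\kappa$ per column. For $x\in S$ and $\zeta\in F$, add the columns $(x,y)$ with coefficients $\chi((\zeta-x)y)$. This is an invertible column operation, and the new column $(x,\zeta)$ is
\[
(\alpha,\beta)\mapsto\chi\big(\beta\zeta+\alpha x(\zeta-x)\big).
\]
Write $x\sim_\zeta x'$ if $x(\zeta-x)-x'(\zeta-x')\in G^\perp$. In that case the new columns $(x,\zeta)$ and $(x',\zeta)$ are proportional. So the corank of each $C_l$ is at least the number of classes of $\sim_\zeta$ that meet $S$ in exactly two elements, summed over $\zeta$.

The difference above equals $(x-x')(\zeta-x-x')$, so each pair $x\ne x'$ is equivalent for exactly $\gamma'$ values of $\zeta$. Each class has at most $2\gamma'$ elements in $F$, because a quadratic takes each value at most twice. Choose $S$ uniformly at random. Given that it contains an equivalent pair, the probability that it contains a third element of their class is at most $2\gamma'u/|F|\le1/2$. Hence there is a choice of $S$ for which every $C_l$ has corank at least $\frac{\gamma'}2\binom u2$.

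Stack the matrices $C_l\otimes\Pi_l$ and repeat every row $t$ times. Two points lie on at most one line, and $t\kappa\ge k/\gamma$. So we obtain a $(q,k,t)$-design matrix with $u|F|\le n$ columns and corank at least $c\gamma'u(u-1)/4$. Take the direct sum of $\lfloor n/(u|F|)\rfloor\ge n/(2u|F|)$ copies, and give each leftover column $k$ rows of its own with a well-spread list in them. Since $\lfloor y\rfloor-1\ge y/3$ for $y\ge2$, the corank is at least
\[
\frac{cn(u-1)}{8\kappa}\ge\frac{cn}{24}\min\left\{\frac{q\gamma}{16K},\ \frac14,\ \frac{n\gamma}{512K^2}\right\}\ge2^{-14}cn\min\{1,1/X\}.
\]
This proves item 2.

\subsection{Small rank}

The last example is the Reed--Solomon design of Kautz and Singleton \cite{KS}, with repeated rows. Let
\[
d=\max\{1,\sigma-1\}\le t,\qquad w=\lfloor t/d\rfloor\ge\frac t{2d},\qquad k_0=\gamma\left\lceil\frac k{\gamma w}\right\rceil\le2Kd+\gamma\le3K\sigma.
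\]
Take a field $F$ with $\max\{M,k_0\}\le|F|\le2\max\{M,k_0\}$. Since $|F|^{d+1}\ge M^\sigma\ge n$, we can choose $n$ polynomials of degree at most $d$ that fall into $\lceil n/|F|\rceil\le q$ classes modulo constants. They index the columns.

Fix $k_0$ points of $F$ and divide them into $\gamma$ equal groups. For each point $x$ in group $l$ and each $y\in F$, take $w$ copies of the row that has $\Pi_l$ in the columns $p$ with $p(x)=y$, and zeros elsewhere. A row meets each class at most once, so it has at most $q$ non-zero blocks. The overlap is at most $dw\le t$, and each column contains each $\Pi_l$ at least $k/\gamma$ times. There are at most $k_0|F|$ distinct rows, so the rank is at most $rk_0|F|\le18\,rK\sigma\max\{M,K\sigma\}$. This proves item 3 and completes the proof of Theorem~\ref{thm-examples}. \qed

\section{Incidences between lines}\label{sec-lines}

We prove Theorem~\ref{thm-lines}, using the same matrix as \cite{DGOS}. Let $V_j$ be the two dimensional space of affine functions on $L_j$. For each pair of lines $L_j,L_{j'}$ that meet, at a point $p$ say, let $A$ have the row $f_j(p)-f_{j'}(p)$. An affine function on the span of the lines is determined by its restrictions to them, and these restrictions lie in $\ker A$. So $D+1\le\dim\ker A$.

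We may take $t=1$ and all $q_i=2$. The first inequality in \eqref{eq-split} then reads $\nu(U)\ge\sum_j\sum_i\dim A_{ij}(U_j)$. The inner sum is $k_j$ if $U_j=V_j$. It is at least $k_j-p_j\ge b_j$ if $\dim U_j=1$, because a non-zero affine function vanishes at no more than one point of $L_j$. Therefore
\[
\Delta_A(x)\le\sum_j\max\{0,\ x-b_j,\ 2x-k_j\}=\sum_j\big((x-a_j)_++(x-b_j)_+\big).
\]
The theorem follows from Lemma~\ref{lem-deficiency} and \eqref{eq-integral}. \qed

\end{document}
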